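\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Brown representability needs large cardinals]%
{Brown representability for cohomological Bousfield classes needs large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\clJ}{\mathcal{J}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\Der}[1]{\mathbf{D}({#1})}
\newcommand{\IE}{\mathrm{IE}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
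\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We construct a commutative domain $R$ for which the complexes $X$ with $\RHom_R(X,R)=0$ cannot satisfy Brown representability, or equivalently be generated by a set, without large cardinal strength. The property follows from a strongly compact cardinal, fails in the constructible universe, and implies the Axiom of Determinacy in $L(\mathbb R)$.
\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

Starting from a theorem of Modoi and \v{S}\v{t}ov\'\i\v{c}ek~\cite{MS}, we show that Brown representability for one explicitly given triangulated category is a large cardinal assertion. The category consists of the acyclic objects of a single cohomology theory on the derived category of a commutative ring.

\smallskip

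The background is as follows. Given a ring $R$ and an object $Y$ of its unbounded derived category, the localizing subcategory
\[ {}^\perp Y=\{X\in\Der R\mid \RHom_R(X,Y)=0\} \]
is called the \emph{cohomological Bousfield class} of $Y$. By~\cite[Theorem 1]{MS} and the theory of well generated categories~\cite{Nee01}, its basic properties are related in this way:

\smallskip
\begin{center}
${}^\perp Y$ satisfies Brown representability. \nopagebreak[4]\\
$\Updownarrow$ \nopagebreak[4]\\
${}^\perp Y$ is generated by a set as a localizing subcategory. \nopagebreak[4]\\
$\Downarrow$ \nopagebreak[4]\\
The inclusion ${}^\perp Y\to\Der R$ has a right adjoint.
\end{center}
\smallskip

For homology theories, Bousfield~\cite{Bou} constructed localizations by finding a generating set, and his argument works in ZFC. For cohomology theories, generating sets were obtained from Vop\v{e}nka's principle by Casacuberta, Scevenels and Smith~\cite{CSS} (see~\cite{CGR} for the stable case), and from a proper class of supercompact cardinals by Bagaria, Casacuberta, Mathias and Rosick\'y~\cite{BCMR}. The survey~\cite{Cas} discusses the question of whether such hypotheses are really needed.

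Module theory suggests that they might be traded for a harmless axiom. Indeed, Eklof and Trlifaj~\cite{ET} solved the parallel problem for the kernel of $\Ext^1_R(-,Y)$ over a hereditary ring using only $V=L$. Our main result rules out any such solution for the generation of cohomological Bousfield classes, even when $Y$ is the ring itself.

\begin{thm}\label{thm:main}
There is a commutative domain $R$ of cardinality $\beth_\omega$, explicitly defined in ZFC, with the following properties.
\begin{enumerate}
\item If there is a strongly compact cardinal, then ${}^\perp R$ is generated by a set and satisfies Brown representability.
\item If ${}^\perp R$ is generated by a set, or satisfies Brown representability, then Jensen's principle $\square_\mu$ fails for all sufficiently large cardinals $\mu$. In particular $V\ne L$, and the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{enumerate}
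\end{thm}

Part (1) uses a known argument, and the new assertion is (2). Together with a theorem of Woodin (see~\cite[\S32]{Kan}), it places the consistency strength of Brown representability for ${}^\perp R$ between infinitely many Woodin cardinals and a strongly compact cardinal. We are not aware of a published lower bound of this kind for cohomological Bousfield classes.

\smallskip

What we actually extract from a generating set is a weak form of strong compactness. For a regular uncountable cardinal $\kappa$, consider the \emph{ideal extension property}

\begin{quote}
$\IE(\kappa)$: There is a regular cardinal $\lambda>\kappa$ such that every proper $\lambda$--complete ideal, on any set, is contained in a proper ideal which is $\kappa$--indecomposable and weakly $\lambda$--saturated.
\end{quote}

\noindent
The terms are recalled in Section~\ref{sec:sharp}. Any strongly compact $\lambda>\kappa$ is a witness, since in that case the larger ideal can be taken prime and $\lambda$--complete. Call a sequence $(\kappa_n\mid n<\omega)$ of regular uncountable cardinals \emph{sparse} if $\kappa_{n+1}>2^{2^{\kappa_n}}$ for all $n$.

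\begin{thm}\label{thm:ideals}
For every sparse sequence $(\kappa_n\mid n<\omega)$ there is a commutative domain $R$ of cardinality $\sup_n\kappa_n$ such that, if ${}^\perp R$ is generated by a set, then $\IE(\kappa_n)$ holds for all but finitely many $n$.

In particular, if cohomological Bousfield classes over all commutative rings are generated by sets, then $\IE(\kappa)$ holds for all sufficiently large regular $\kappa$.
\end{thm}

\smallskip

Finally, we describe the objects responsible for these results. They have no cohomology with coefficients in $R$, although they are approximated arbitrarily well by modules which contain $R$ as a direct summand.

\begin{thm}\label{thm:algebras}
Let $R$ be the ring from Theorem~\ref{thm:ideals}, and assume that $\IE(\kappa_n)$ fails for infinitely many $n$. Then for every regular cardinal $\lambda$ there is a commutative $R$--algebra $X$ such that
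\begin{enumerate}
\item $X$ is a $\lambda$--directed colimit of $R$--algebras which retract onto $R$;
\item $\Ext^q_R(X,R)=0$ for all $q\ge0$.
\end{enumerate}
\end{thm}

For $q=0$ alone, phenomena of this type are classical. They come from \L o\'s's theorem on slender groups, and they underlie the connection between radicals of abelian groups and compact cardinals; see~\cite{EM02,EA,BM}. The difficulty is to treat all degrees at once. We tensor together infinitely many reduced powers, each adapted to a different cofinality, and prove that each factor removes one more degree.

Tensor products taken along an increasing sequence of cardinals also occur in Zelich's work~\cite{Zel}, where they produce non-zero cup products. Vanishing of $\Ext$ in all degrees against free modules has recently been used in Gorenstein homological algebra by Zhang~\cite{Zha}; see also~\cite{EOG}.

% ------------------------------------------------------------------------------
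\section{Generation by a set}
\label{sec:generation}

In this section $R$ is an arbitrary ring. We write $\Loc\clS$ for the localizing subcategory of $\Der R$ generated by $\clS$. Recall that a triangulated category with coproducts \emph{satisfies Brown representability} if all cohomological functors on it which turn coproducts into products are representable. The cardinality of a complex means that of the direct sum of its terms.

\begin{prop}\label{prop:brown}
A localizing subcategory $\clL\subseteq\Der R$ satisfies Brown representability if and only if $\clL=\Loc\clS$ for a set $\clS$.
\end{prop}

\begin{proof}
By~\cite[Theorem 7.2.1]{Kr09}, $\Loc\clS$ is well generated for each set $\clS\subseteq\clL$. In the terminology of~\cite{MS}, the category $\clL$ is locally well generated. According to~\cite[Theorem 1]{MS}, Brown representability holds in such a category precisely when it is well generated, that is, when it is of the form $\Loc\clS$.
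\end{proof}

\begin{rem}
Brown representability quantifies over proper classes. We interpret it in von Neumann--Bernays--G\"odel set theory with global choice, as in~\cite[Remark 4]{MS}. All our assertions about generation by a set are theorems of ZFC.
\end{rem}

The following obstruction to generation by a set is the one we shall use.

\begin{lem}\label{lem:split}
For each set $\clS\subseteq\Der R$ there is a regular cardinal $\lambda$ with the following property. Let $X=\varinjlim X_i$ be a $\lambda$--directed colimit of modules equipped with compatible split monomorphisms $u_i\colon R\to X_i$. If $X\in\Loc\clS$, then $R\in\Loc\clS$.
\end{lem}

\begin{proof}
Choose a regular uncountable $\lambda>|R|$ such that all objects of $\clS$ are $\lambda$--compact and have cohomology of cardinality $<\lambda$. By~\cite[Theorem 4.3.3]{Nee01}, a morphism from a compact object to an object of $\Loc\clS$ factors through an object of the smallest thick subcategory which contains $\clS$ and is closed under coproducts of fewer than $\lambda$ objects. Thus the map $u\colon R\to X$ induced by the $u_i$ factors as
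\[ R\la P\overset{f}\la X, \]
where $P\in\Loc\clS$ has cohomology of cardinality $<\lambda$.

We may take for $P$ a homotopically projective complex of cardinality $<\lambda$. Then $f$ is a chain map, and $f(p)=u(1)$ for some cycle $p\in P^0$. Since the colimit is $\lambda$--directed, $f$ factors through a chain map $f_i\colon P\to X_i$. After increasing $i$ we have $f_i(p)=u_i(1)$. Composing $f_i$ with a retraction of $u_i$ exhibits $R$ as a direct summand of $P$.
\end{proof}

For completeness we also prove the positive statement. It rests on the fact that modules smaller than a strongly compact cardinal $\kappa$ are $\kappa$--pure-injective, which Cort\'es-Izurdiaga and \v{S}aroch~\cite{CS} exploit for cotorsion pairs.

\begin{prop}\label{prop:compact}
Let $\kappa$ be strongly compact, and let $R$ and the complex $Y$ have cardinality $<\kappa$. Then ${}^\perp Y$ is generated by a set.
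\end{prop}

\begin{proof}
Let $\clS$ be a representative set of the complexes in ${}^\perp Y$ of cardinality $<\kappa$. The inclusion of $\Loc\clS$ into $\Der R$ has a right adjoint. Hence it suffices to show that an object $X\in{}^\perp Y$ is zero if it receives no non-zero morphism from $\clS$.

We may assume that $X$ is semi-free. Let $\clP$ be the set of subcomplexes spanned by fewer than $\kappa$ basis elements. They are semi-free, and $X$ is their $\kappa$--directed union. Fix $U\in\clP$ and a chain map $f\colon U\to Y[q]$, and suppose that $f$ has an extension $f_{U'}$ to every $U'\in\clP$ containing $U$. Take a $\kappa$--complete ultrafilter on $\clP$ containing all sets $\{U'\mid U'\supseteq U_0\}$ with $U_0\in\clP$. For each $x\in X$, the value $f_{U'}(x)$ is the same for almost all $U'$. These values define a chain map $X\to Y[q]$ extending $f$, so $f$ is null-homotopic.

As $\kappa$ is inaccessible, there are fewer than $\kappa$ chain maps from $U$ to shifts of $Y$. Hence there is $U'\supseteq U$ in $\clP$ such that every chain map $U'\to Y[q]$, for any $q$, is null-homotopic on $U$. Iterating $\omega$ times and using the Milnor sequence, we find that $U$ lies in a subcomplex isomorphic to a member of $\clS$. Its inclusion into $X$ vanishes in $\Der R$. Thus every cycle of $X$ is a boundary.
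\end{proof}

% ------------------------------------------------------------------------------
\section{Reduced powers of rings of Hahn series}
\label{sec:sharp}

From now on $k$ is a fixed countable algebraically closed field, and unadorned tensor products are taken over $k$. In this section we also fix a regular uncountable cardinal $\kappa$.

Let $\Gamma$ be the free abelian group with basis $(g_\alpha\mid\alpha<\kappa)$. We order it by declaring an element positive if its non-zero coefficient of largest index is positive. Let $\Gamma_\alpha$ be the subgroup generated by all $g_\beta$ with $\beta<\alpha$. Denote by $A_\alpha$ the ring of Hahn series $\sum c_gt^g$ over $k$ whose support is a well-ordered set of non-negative elements of $\Gamma_\alpha$, and put
\[ A=A(\kappa)=\bigcup_{\alpha<\kappa}A_\alpha. \]
This is a commutative domain with $\kappa\le|A|\le2^\kappa$. The elements
\[ t_\alpha=t^{g_\alpha}\in A_{\alpha+1}\qquad\text{and}\qquad z_\alpha=\sum_{\beta<\alpha}t_\beta\in A_\alpha \]
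satisfy $t_\beta\in t_\alpha A$ and $z_\beta-z_\alpha\in t_\alpha A$ whenever $\alpha\le\beta$. If $P_\alpha\subseteq A$ is the space of series whose support misses $\Gamma_\alpha$, then $A=A_\alpha\oplus P_\alpha$ and $t_\alpha A\subseteq P_\alpha$.

We write $e_\alpha$ for the unit vectors of the product $A^\kappa$, and $A^{<\kappa}$ for the submodule of sequences with bounded support. We need a variant of slenderness.

\begin{defn}\label{def:sharp}
An $A$--module $H$ is \emph{sharp} if the following hold for each homomorphism $h\colon A^\kappa\to H$:
\begin{itemize}
\item[(a)] if $h(A^{<\kappa})=0$, then $h=0$;
\item[(b)] if $h(e_\alpha)=w$ for all $\alpha<\kappa$, then $w=0$.
\end{itemize}
A module is \emph{blunt} if it has no non-zero homomorphism to a sharp module.
\end{defn}

Submodules of sharp modules are sharp. The examples we need are given by an argument in the spirit of Chase~\cite{Ch60}.

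\begin{lem}\label{lem:functor}
Let $G$ be a $k$--linear endofunctor of the category of vector spaces which preserves $\kappa$--directed colimits. Then $G(A)$, with the action of $A$ given by functoriality, is sharp.
\end{lem}

\begin{proof}
Put $H=G(A)$ and $H_\alpha=G(A_\alpha)$. As $G$ preserves split exact sequences, each $t_\alpha$ acts injectively on $H$, and $H=H_\alpha\oplus G(P_\alpha)$ with $t_\alpha H\subseteq G(P_\alpha)$. Thus $H_\alpha$ is an $A_\alpha$--submodule of $H$, and
\[ H=\bigcup_{\alpha<\kappa}H_\alpha,\qquad H_\alpha\cap t_\alpha H=0. \eqno{(*)} \]

To check (a), suppose $h(A^{<\kappa})=0$. Take $x=(x_\beta)\in A^\kappa$ and put $y=(z_\beta x_\beta)_{\beta<\kappa}$. For each $\alpha$ we have $y-z_\alpha x\in A^{<\kappa}+t_\alpha A^\kappa$, whence
\[ h(y)-z_\alpha h(x)\in t_\alpha H. \]
For all large $\alpha$ this element lies in $H_\alpha$, so it vanishes by $(*)$. Comparing $\alpha$ with $\alpha+1$ gives $t_\alpha h(x)=0$, and so $h(x)=0$.

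To check (b), suppose $h(e_\alpha)=w$ for all $\alpha$. We choose a strictly increasing sequence $(\gamma_\delta\mid\delta<\kappa)$ in $\kappa$ by recursion. At step $\delta$, let $y_\delta\in A^\kappa$ have the entries $t_{\gamma_\alpha}$ for $\alpha<\delta$ and zeros elsewhere, and take $\gamma_\delta$ so large that $h(y_\delta)\in H_{\gamma_\delta}$. Put $y=(t_{\gamma_\alpha})_{\alpha<\kappa}$. Then $y-y_\delta\in t_{\gamma_\delta}A^\kappa$, so $(*)$ yields $h(y)=h(y_\delta)$ for all large $\delta$. Comparing $\delta$ with $\delta+1$ gives $t_{\gamma_\delta}w=0$, and so $w=0$.
\end{proof}

Next we show that the presence of a blunt submodule is detected at a bounded cardinality.

\begin{lem}\label{lem:blunt}
Every non-zero blunt module $B$ has a non-zero blunt submodule of cardinality at most $2^\kappa$.
\end{lem}

\begin{proof}
No non-zero quotient of $B$ is sharp. We can therefore construct a strictly increasing continuous chain $(B_i\mid i\le\tau)$ of submodules from $0$ to $B$, together with homomorphisms $h_i\colon A^\kappa\to B/B_i$, such that for each $i<\tau$ either
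\begin{itemize}
\item $h_i(A^{<\kappa})=0$ and $B_{i+1}/B_i$ is the image of $h_i$, or
\item all $h_i(e_\alpha)$ equal one element $w_i$, and $B_{i+1}/B_i=Aw_i$.
\end{itemize}
For $0\ne x\in B$ let $i(x)$ be the index $i$ with $x\in B_{i+1}\setminus B_i$. Since $|A^\kappa|=2^\kappa$, closing off in $\omega$ steps produces a non-zero submodule $B'\subseteq B$ of cardinality at most $2^\kappa$ such that
\[ \operatorname{Im}h_{i(x)}\subseteq(B'+B_{i(x)})/B_{i(x)}\qquad\text{for all }0\ne x\in B'. \]

Suppose that $f\colon B'\to H$ is non-zero and $H$ is sharp. Pick $x$ with $f(x)\ne0$ and $i=i(x)$ minimal. Then $f$ vanishes on $B'\cap B_i$ and induces a map $\bar f\colon(B'+B_i)/B_i\to H$. Applying (a) or (b) to $\bar fh_i$, we see that $\bar f$ vanishes on $B_{i+1}/B_i$. This contradicts $f(x)\ne0$, so $B'$ is blunt.
\end{proof}

Let $N=N(\kappa)$ be the direct sum of a representative set of blunt modules of cardinality at most $2^\kappa$. It is blunt, and $|N|\le2^{2^\kappa}$.

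Let us now recall the terminology used in $\IE(\kappa)$. An ideal $\clJ$ of subsets of a set $I$ is \emph{proper} if $I\notin\clJ$, and \emph{$\lambda$--complete} if it is closed under unions of fewer than $\lambda$ sets. It is \emph{$\kappa$--indecomposable} if it is closed under unions of increasing chains indexed by $\kappa$. It is \emph{weakly $\lambda$--saturated} if there are no $\lambda$ pairwise disjoint subsets of $I$ outside $\clJ$. The \emph{reduced power} $A^I/\clJ$ is the quotient of the algebra $A^I$ by the functions whose support belongs to $\clJ$.

The next statement lets the fixed module $N$ stand in for reduced powers of any size. The first half of its proof follows \L o\'s's argument.

\begin{prop}\label{prop:exchange}
Let $\lambda>\kappa$ be regular, and let $\clJ$ be an ideal on $I$ contained in no proper $\kappa$--indecomposable weakly $\lambda$--saturated ideal. Put $M=A^I/\clJ$. If $H$ is an $A$--module with $|H|<\lambda$ and $\Hom_A(N,H)=0$, then $\Hom_A(M,H)=0$.
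\end{prop}

\begin{proof}
We first show that $M$ has no non-zero homomorphism to a sharp module $H'$ of cardinality $<\lambda$. Suppose that $g\colon A^I\to H'$ is non-zero and factors through $M$. Let $\clN$ consist of the sets $C\subseteq I$ such that $g$ kills all functions supported in $C$. This is a proper ideal containing $\clJ$.

Let $(C_\alpha\mid\alpha<\kappa)$ be an increasing chain in $\clN$, and let $x\in A^I$ be supported in its union. Define $\varphi\colon A^\kappa\to A^I$ by letting $\varphi(c)$ equal $c_\alpha x$ on $C_\alpha\setminus\bigcup_{\beta<\alpha}C_\beta$, and zero outside the union. Then $g\varphi$ kills $A^{<\kappa}$, so $g(x)=g\varphi(1)=0$ by~(a). Thus $\clN$ is $\kappa$--indecomposable.

Suppose that there are $\lambda$ pairwise disjoint sets outside $\clN$. Each supports a function not killed by $g$. As $|H'|<\lambda$ and $\lambda$ is regular, we find disjointly supported functions $x_\alpha$, $\alpha<\kappa$, with a common value $g(x_\alpha)=w\ne0$. The map $c\mapsto g(\sum_\alpha c_\alpha x_\alpha)$, where the sum is taken pointwise, violates~(b). Thus $\clN$ is weakly $\lambda$--saturated, contrary to the assumption on $\clJ$.

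Now let $B$ be the image of a homomorphism $M\to H$. A sharp quotient of $B$ is a quotient of $M$ of cardinality $<\lambda$, so it is zero. Hence $B$ is blunt. If $B$ were non-zero, Lemma~\ref{lem:blunt} would give a non-zero map $N\to B\subseteq H$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Vanishing of Ext in all degrees}
\label{sec:vanishing}

Here we prove Theorems~\ref{thm:ideals} and~\ref{thm:algebras}. Given a sparse sequence $(\kappa_n\mid n<\omega)$, we put
\[ R_n=A(\kappa_n),\qquad N_n=N(\kappa_n),\qquad R=\bigotimes_{n<\omega}R_n. \]
The infinite tensor product is the coproduct of commutative $k$--algebras, that is, the directed union of the rings $R_S=\bigotimes_{n\in S}R_n$ over finite sets $S$. As $k$ is algebraically closed, $R$ is a domain. Its cardinality is $\rho=\sup_n\kappa_n$.

Assume that $\IE(\kappa_n)$ fails for all $n$ in an infinite set $\Omega\subseteq\omega$, and fix a regular cardinal $\lambda$. By recursion on $n\in\Omega$ we define $R_n$--algebras $M_n$. Put
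\[ \sigma_n=\rho+\sum_{i\in\Omega,\ i<n}|M_i| \]
and choose a regular cardinal $\lambda_n\ge\lambda$ with $\lambda_n>2^{\sigma_n}$. The failure of $\IE(\kappa_n)$ provides a proper $\lambda_n$--complete ideal $\clJ_n$, on some set $I_n$, which lies in no proper $\kappa_n$--indecomposable weakly $\lambda_n$--saturated ideal. We set
\[ M_n=R_n^{I_n}/\clJ_n. \]

Our interest is in tensor products of the $M_n$. Lemma~\ref{lem:functor} does not apply to them directly, because these modules are much larger than all the $\kappa_n$. We therefore prove a statement about mixed products, in which the small modules $N_n$ are exchanged for the $M_n$ one at a time.

\begin{prop}\label{prop:depth}
Let $S\subseteq\Omega$ be finite, and let $K_i\in\{M_i,N_i\}$ for each $i\in S$. Then
\[ \Ext^q_{R_S}\Big(\bigotimes_{i\in S}K_i,\,R\Big)=0\qquad\text{for all }q<|S|. \]
\end{prop}

\begin{proof}
We use induction on $|S|$ and, for fixed $S$, on the number of indices at which $M_i$ is chosen. There is nothing to prove for $S=\emptyset$. Choose free resolutions $F_i$ of $K_i$ over $R_i$, with terms of rank at most $2^{2^{\kappa_i}}$ if $K_i=N_i$ and at most $|M_i|$ if $K_i=M_i$.

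Given $j\in S$, to be specified below, put $T=S\setminus\{j\}$ and $m=|T|$. The complex $F=\bigotimes_{i\in T}F_i$ is a free resolution of $K_T=\bigotimes_{i\in T}K_i$ over $R_T$. Consider the complex of $R_j$--modules
\[ W=\Hom_{R_T}(F,R). \]
By induction on $|S|$ it has no cohomology below degree $m$. Put $H=H^m(W)$. For any $R_j$--module $K$, adjunction gives
\[ \RHom_{R_S}(K_T\otimes K,R)\cong\RHom_{R_j}(K,W), \]
and therefore
\[
\Ext^q_{R_S}(K_T\otimes K,R)\cong
\begin{cases}
0 & \text{if } q<m,\\
\Hom_{R_j}(K,H) & \text{if } q=m.
\end{cases}
\eqno{(**)}
\]
It remains to choose $j$ so that $\Hom_{R_j}(K_j,H)=0$.

Suppose first that $K_i=N_i$ for all $i\in S$, and take $j=\max S$. Write $R=R_j\otimes R'$ with $R'=\bigotimes_{n\ne j}R_n$, and define a $k$--linear functor on vector spaces by
\[ G(U)=H^m\Hom_{R_T}(F,U\otimes R'). \]
By sparseness, the terms of $F$ have rank $<\kappa_j$. Hence $G$ preserves $\kappa_j$--directed colimits, and $H=G(R_j)$ is sharp by Lemma~\ref{lem:functor}. Since $N_j$ is blunt, $\Hom_{R_j}(N_j,H)=0$.

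Otherwise, let $j$ be the largest index at which $M_j$ is chosen. The terms of $F$ then have rank at most $\sigma_j$, so
\[ |H|\le\rho^{\sigma_j}=2^{\sigma_j}<\lambda_j. \]
The inner induction hypothesis applies to $K_T\otimes N_j$. By $(**)$ it gives $\Hom_{R_j}(N_j,H)=0$. Now Proposition~\ref{prop:exchange} yields $\Hom_{R_j}(M_j,H)=0$.
\end{proof}

The two theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
With the notation above, consider the commutative $R$--algebra
\[ X=\bigotimes_{n\in\Omega}M_n\otimes\bigotimes_{n\notin\Omega}R_n. \]
The poset $\prod_{n\in\Omega}\clJ_n$, ordered by componentwise inclusion, is $\lambda$--directed because each $\clJ_n$ is $\lambda$--complete. For an element $C=(C_n)$ of this poset put
\[ X_C=\bigotimes_{n\in\Omega}R_n^{I_n\setminus C_n}\otimes\bigotimes_{n\notin\Omega}R_n. \]
Restriction of functions makes the $X_C$ into a direct system. Its colimit is $X$, since $M_n=\varinjlim_{C_n\in\clJ_n}R_n^{I_n\setminus C_n}$ and coproducts of algebras commute with colimits. The sets $I_n\setminus C_n$ are non-empty, and evaluation at one point of each of them is a retraction of $X_C$ onto $R$. This proves (1).

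Let $S(r)$ consist of the first $r$ elements of $\Omega$. Then $X$ is also the colimit of the sequence of modules
\[ X_r=\Big(\bigotimes_{n\in S(r)}M_n\Big)\otimes_{R_{S(r)}}R,\qquad r<\omega. \]
As $R$ is free over $R_{S(r)}$, Proposition~\ref{prop:depth} shows that $\Ext^q_R(X_r,R)=0$ for $q<r$. For a fixed $q\ge0$, the exact sequence
\[ 0\la\bigoplus_{r>q}X_r\la\bigoplus_{r>q}X_r\la X\la0 \]
induces an exact sequence
\[ \prod_{r>q}\Ext^{q-1}_R(X_r,R)\la\Ext^q_R(X,R)\la\prod_{r>q}\Ext^q_R(X_r,R). \]
Both outer terms vanish, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Suppose that ${}^\perp R=\Loc\clS$ for a set $\clS$, while $\IE(\kappa_n)$ fails for infinitely many $n$. Take $\lambda$ as in Lemma~\ref{lem:split}. Theorem~\ref{thm:algebras} provides a module $X\in{}^\perp R$ to which that lemma applies. We conclude that $R\in{}^\perp R$, which is false.

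For the last assertion, note that any unbounded class of regular cardinals at which $\IE$ fails would contain a sparse sequence.
\end{proof}

% ------------------------------------------------------------------------------
\section{The need for large cardinals}
\label{sec:reflection}

It remains to deduce Theorem~\ref{thm:main}. A stationary subset $E$ of a regular cardinal $\nu$ \emph{reflects} if $E\cap\gamma$ is stationary in $\gamma$ for some $\gamma<\nu$ of uncountable cofinality. The link between indecomposability and reflection goes back to Prikry and Silver for ultrafilters~\cite{Pri}; for weakly saturated ideals see Eisworth~\cite{Eis}. We prove the version we need.

\begin{lem}\label{lem:reflect}
Let $\kappa<\nu$ be regular uncountable cardinals. Suppose that some proper $\kappa$--indecomposable weakly $\nu$--saturated ideal $\clN$ on $\nu$ contains all bounded sets. Then every stationary set $E\subseteq\{\delta<\nu\mid\cf\delta=\kappa\}$ reflects.
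\end{lem}

\begin{proof}
Suppose that $E$ does not reflect. For $\delta\in E$ fix a strictly increasing cofinal map $\eta_\delta\colon\kappa\to\delta$, with tails $T(\delta,\alpha)=\{\eta_\delta(\beta)\mid\alpha\le\beta<\kappa\}$. By induction on $\gamma<\nu$ we find functions $f_\gamma\colon E\cap\gamma\to\kappa$ such that the tails $T(\delta,f_\gamma(\delta))$, for $\delta\in E\cap\gamma$, are pairwise disjoint.

The only non-trivial successor step is $\gamma=\delta+1$ with $\delta\in E$. For $\delta'\in E\cap\delta$, the part of the range of $\eta_\delta$ below $\delta'$ has cardinality $<\kappa$, so it is bounded in $\delta'$. Choose $f_\gamma(\delta')\ge f_\delta(\delta')$ so that the corresponding tail avoids this range, and put $f_\gamma(\delta)=0$.

If $\gamma$ is a limit ordinal, it has a closed unbounded subset $C$ which contains $0$ and misses $E$. This follows from non-reflection if $\cf\gamma>\omega$; otherwise use a cofinal $\omega$--sequence of successor ordinals. Each $\delta\in E\cap\gamma$ lies strictly between consecutive elements $\gamma'<\gamma''$ of $C$. Choose $f_\gamma(\delta)\ge f_{\gamma''}(\delta)$ so that the corresponding tail lies above $\gamma'$. This completes the induction.

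For $\delta\in E$ and $\alpha<\kappa$ put
\[ D(\delta,\alpha)=\{\gamma\mid\delta<\gamma<\nu\text{ and }f_\gamma(\delta)\le\alpha\}. \]
For fixed $\delta$ these sets form an increasing chain whose union has bounded complement. Hence $D(\delta,\alpha_\delta)\notin\clN$ for some $\alpha_\delta<\kappa$. By Fodor's lemma, there is a stationary set $E'\subseteq E$ on which $\alpha_\delta$ has a constant value $\alpha$ and $\eta_\delta(\alpha)$ has a constant value $\zeta$. If $\gamma$ belonged to both $D(\delta,\alpha)$ and $D(\delta',\alpha)$ for distinct $\delta,\delta'\in E'$, the two tails selected by $f_\gamma$ would both contain $\zeta$. So the sets $D(\delta,\alpha)$ with $\delta\in E'$ are $\nu$ pairwise disjoint sets outside $\clN$, a contradiction.
\end{proof}

Recall that $\square_\mu$ asserts the existence of closed unbounded sets $C_\delta\subseteq\delta$ of order type at most $\mu$, for all limit ordinals $\delta<\mu^+$, such that $C_\beta=C_\delta\cap\beta$ whenever $\beta$ is a limit point of $C_\delta$. It is well known that this yields, for each regular $\kappa\le\mu$, a non-reflecting stationary set $E\subseteq\mu^+$ of ordinals of cofinality $\kappa$. Indeed, take a stationary set $E$ of such ordinals on which the order type of $C_\delta$ is constant. If $\cf\gamma>\omega$, the limit points of $C_\gamma$ form a closed unbounded subset of $\gamma$ which meets $E$ at most once.

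\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the ring attached in Section~\ref{sec:vanishing} to the sparse sequence
\[ \kappa_0=\aleph_1,\qquad\kappa_{n+1}=\big(2^{2^{\kappa_n}}\big)^+. \]
Then $|R|=\beth_\omega$. By Proposition~\ref{prop:brown}, Brown representability for ${}^\perp R$ is equivalent to its generation by a set. Every strongly compact cardinal exceeds $\beth_\omega$, so (1) follows from Proposition~\ref{prop:compact}.

Suppose that ${}^\perp R$ is generated by a set. By Theorem~\ref{thm:ideals}, some $\IE(\kappa_n)$ holds, say with witness $\lambda$. Let $\mu\ge\lambda$ be a cardinal. The ideal of bounded subsets of $\mu^+$ is $\lambda$--complete, and weakly $\lambda$--saturated ideals are weakly $\mu^+$--saturated. By Lemma~\ref{lem:reflect}, every stationary subset of $\mu^+$ consisting of ordinals of cofinality $\kappa_n$ reflects. Hence $\square_\mu$ fails.

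Jensen~\cite{Jen} proved that $V=L$ implies $\square_\mu$ for all infinite cardinals $\mu$, so $V\ne L$. Steel~\cite{St05} proved that if $\square_\mu$ fails at some singular strong limit cardinal $\mu$, then the Axiom of Determinacy holds in $L(\mathbb R)$. As there are such cardinals above $\lambda$, the proof is complete.
\end{proof}

In the constructible universe, the objects which escape any proposed generating set can be written down directly.

\begin{expl}
Assume $V=L$. The ring of Theorem~\ref{thm:main} is then $R=\bigotimes_nA(\aleph_{3n+1})$, of cardinality $\aleph_\omega$. Given a regular $\lambda>\aleph_\omega$, let $\lambda_n$ be the $(3n+3)$-rd successor of $\lambda$. By Lemma~\ref{lem:reflect} and Jensen's theorem, we may take for $\clJ_n$ the ideal of bounded subsets of $\lambda_n$. Thus
\[ X_\lambda=\bigotimes_{n<\omega}R_n^{\lambda_n}\big/R_n^{<\lambda_n} \]
satisfies $\RHom_R(X_\lambda,R)=0$. By Lemma~\ref{lem:split}, for each set $\clS\subseteq{}^\perp R$ we have $X_\lambda\notin\Loc\clS$ once $\lambda$ is large enough.
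\end{expl}

\begin{rem}
The lower bound concerns the two equivalent conditions displayed in the introduction. We obtain none for the mere existence of a right adjoint to ${}^\perp Y\to\Der R$. The construction uses infinitely many cofinalities inside the ring, so it does not apply to spectra. We also do not determine the exact consistency strength between the two bounds of Theorem~\ref{thm:main}.
\end{rem}

% ------------------------------------------------------------------------------
\end{document}
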